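\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
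\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hT}{\widehat{\mathcal{T}}}
\newcommand{\hX}{\widehat{\mathcal{X}}}
\newcommand{\hY}{\widehat{\mathcal{Y}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ov}{\overline}

\title{$\tau$-Tilting Theory and Nilpotent Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Brenner--Butler theorem for $\tau$-tilting modules that requires no
condition on the Auslander--Reiten translate. Every $\tau$-tilting module is the
reduction, modulo a nilpotent ideal, of a classical tilting module with the same
translate and the same torsion-free class, over a finite dimensional algebra with
the same simple modules. Such reductions characterize the $\tau$-rigid, the
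$\tau$-tilting and the nonzero support $\tau$-tilting modules. Afterwards we show
that a tilting module can realize both classes of the torsion pair only in the case
treated by Treffinger, whereas a tilting complex over a square-zero quotient always
does. Finally, we lift silting complexes of arbitrary length, under a condition on
the simple modules, to tilting modules of finite projective dimension.
\end{abstract}

\section{Introduction}

In what follows $k$ is an algebraically closed field, $A$ is a basic finite
dimensional $k$-algebra, and $\tau_A$ is the Auslander--Reiten translation of the
category $\md A$ of finitely generated right $A$-modules.

The tilting theorem of Brenner and Butler \cite{BB} attaches to a tilting module two
torsion pairs, one over $A$ and one over the endomorphism algebra. It links them by
two equivalences, given by $\Hom$ and $\Ext^1$. Happel \cite{H} showed that both come
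from a derived equivalence. Since Adachi, Iyama and Reiten \cite{AIR} enlarged the
class of tilting modules to that of support $\tau$-tilting modules, it has been
natural to ask how much of this picture survives.

Let $M$ be a support $\tau$-tilting module, $B=\End_AM$ and $C=A/\Ann M$. Then $M$ is
a tilting $C$-module, and so it defines a torsion pair $(\cX,\cY)$ in $\md B$. The
equivalence $\Hom_A(M,-):\Fac M\to\cY$ always holds \cite[Proposition 3.5]{J}. The
other half is more delicate. Treffinger \cite[Theorem 2.1]{T} proved that the double
centralizer $\End_BM$ is $C$, and that $\Ext^1_A(M,-)$ and $\Tor_1^B(-,M)$ are
quasi-inverse equivalences between $\Sub(\tau_AM)$ and $\cX$ exactly when
$\tau_CM\cong\tau_AM$. This condition already fails over the preprojective algebra of
type $\mathbb{A}_3$.

Two ways around the condition are known. One is to replace $M$ by a two-term silting
complex, as in the work of Hoshino, Kato and Miyachi \cite{HKM} and of Buan and Zhou
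\cite{BZ}; see \cite{BM,XYZ,LZ} for longer complexes. This gives both equivalences,
but in general there is no derived equivalence between the two algebras, and only a
quotient of $A$ is recovered from the second one. The other is to add simple modules.
Berggren and Serhiyenko \cite{BS}, extending \cite{ABST}, realize support
$\tau$-tilting modules as tilting modules over the duplicated algebra, which has twice
as many simple modules as $A$.

We show that neither complexes nor new simple modules are needed. Call a surjective
morphism of finite dimensional algebras $\hA\to A$ a \emph{nilpotent cover} if its
kernel $\fa$ is nilpotent, and call $\ov L=L/L\fa$ the \emph{reduction} of an
$\hA$-module $L$. Passing from $A$ down to $C$ turns a $\tau$-tilting module into a
tilting module by shrinking its torsion-free class. Our main result says that one can
go up instead, and keep the torsion-free class intact.

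\begin{theorem}[Theorem \ref{main}]
Let $M$ be a $\tau$-tilting $A$-module and let $r$ be the nilpotency index of
$\Ann M$. There exist a nilpotent cover $\hA\to A$, with $\fa^r=0$, and a tilting
$\hA$-module $L$ such that
\[
\ov L\cong M\qquad\text{and}\qquad\tau_{\hA}L\cong\tau_AM .
\]
Let $(\hX,\hY)$ be the torsion pair defined by $L$ over $\hB=\End_{\hA}L$. Then:
\begin{enumerate}
\item $\hB$ is a nilpotent cover of $B$, it is derived equivalent to $\hA$, and
$\hA\cong\End_{\hB}L$.
\item $\Ext^1_{\hA}(L,-):\Sub(\tau_AM)\to\hX$ is an equivalence with quasi-inverse
$\Tor_1^{\hB}(-,L)$.
\item $\Hom_{\hA}(L,-)$ restricts to the equivalence $\Hom_A(M,-)$ from $\Fac M$ to
$\hY\cap\md B$.
\end{enumerate}
The index $r$ is the smallest possible for a tilting module $L$ with $\ov L\cong M$
to which all endomorphisms of $M$ lift.
\end{theorem}

The equivalence (2) is available for every support $\tau$-tilting module $M$, and even
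for every $\tau$-rigid one, if we only ask that $M$ be a direct summand of $\ov L$
(Corollary \ref{rigid}). We also determine exactly which modules are reductions of
tilting modules. For the description of $\tau$-tilting modules by tilting modules over
\emph{quotients} of $A$, see \cite{CLZZ}.

\begin{theorem}[Theorem \ref{charact}]
Let $M$ be a basic $A$-module, and let $L$ range over the modules over all nilpotent
covers of $A$.
\begin{enumerate}
\item $M$ is $\tau$-rigid if and only if $M\cong\ov L$ with $L$ partial tilting.
\item $M$ is $\tau$-tilting if and only if $M\cong\ov L$ with $L$ tilting.
\item $M$ is a nonzero support $\tau$-tilting module if and only if
$\add M=\add\ov L$ with $L$ tilting.
\end{enumerate}
\end{theorem}

Next we ask whether both classes can be kept at once. The first part of the answer
strengthens the necessity in \cite[Theorem 2.1]{T} from one particular functor to
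arbitrary equivalences, so the change of algebras above cannot be avoided. The second
part restores the derived equivalence in the silting theorem of \cite{BZ}.

\begin{theorem}[Theorem \ref{rigidity}, Theorem \ref{squarezero}]
Let $M$ be a support $\tau$-tilting module and $\bP$ its two-term silting complex.
\begin{enumerate}
\item If $\tau_CM\not\cong\tau_AM$, then $\Sub(\tau_AM)$ is not equivalent to $\cX$,
and no tilting module over any algebra has torsion class equivalent to $\Fac M$ and
torsion-free class equivalent to $\Sub(\tau_AM)$.
\item There is an ideal $N$ of $A$ with $N^2=0$ such that $\bP\otimes_AA/N$ is a
tilting complex with the same torsion pair as $\bP$. Its endomorphism algebra is a
quotient of $\End\bP$ by an ideal of square zero.
\end{enumerate}
\end{theorem}

In the last section we treat silting complexes of arbitrary length and Miyashita's
form of the tilting theorem. We obtain a sufficient condition for lifting to a tilting
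module (Theorem \ref{higher}), which we do not claim to be necessary in general. For
truncated projective resolutions we obtain a necessary and sufficient one
(Corollary \ref{truncated}).

\subsection{Preliminaries}

Algebras are basic and finite dimensional, and equivalences are $k$-linear. Unless we
say otherwise, $\tau$-rigid modules, tilting modules and silting complexes are basic.
We put $D=\Hom_k(-,k)$ and write $|X|$ for the number of isomorphism classes of
indecomposable summands of $X$. The categories $\add X$, $\Fac X$ and $\Sub X$ consist
of the summands, the quotients and the submodules of finite sums of copies of $X$.
Further, $X^\perp=\Ker\Hom(X,-)$ and ${}^\perp X=\Ker\Hom(-,X)$. If $X$ is faithful,
then $A\in\Sub X$ and $DA\in\Fac X$. Given a surjection $A'\to A$, we regard $\md A$
as a full subcategory of $\md A'$. If the kernel is nilpotent, the two algebras have
the same simple modules, and a nonzero module has nonzero reduction.

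A module $M$ is \emph{$\tau$-rigid} if $\Hom_A(M,\tau_AM)=0$, and
\emph{$\tau$-tilting} if in addition $|M|=|A|$. It is \emph{support $\tau$-tilting} if
it is $\tau$-tilting over $A/AeA$ for some idempotent $e$. A \emph{partial tilting}
module is a $\tau$-rigid module of projective dimension at most one, and a
\emph{tilting} module is a $\tau$-tilting module of projective dimension at most one.
We use the following facts.

\begin{prop}[{\cite[Sections 1 and 2]{AIR}, \cite[Proposition 2.8]{BZ}}]\label{facts}
\leavevmode
\begin{enumerate}
\item For a torsion pair $(\cT,\cF)$ in $\md A$, the class $\cT$ is functorially
finite if and only if $\cT=\Fac X$ for some $X$, if and only if $\cF=\Sub Y$ for some
$Y$.
\item The map $M\mapsto\Fac M$ is a bijection from support $\tau$-tilting modules to
functorially finite torsion classes. The $\Ext$-projective objects of $\Fac M$ form
$\add M$. Each $X\in\Fac M$ has an exact sequence $0\to X'\to M_0\to X\to0$ with
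$M_0\in\add M$ and $X'\in\Fac M$.
\item A support $\tau$-tilting module $M$ is tilting over $A/\Ann M$. It is tilting
over $A$ if and only if it is faithful, and $\tau$-tilting if and only if it is
sincere. In the latter case $M^\perp=\Sub(\tau_AM)$, and the $\Ext$-injective objects
of this class form $\add\tau_AM$.
\item If $M$ is $\tau$-rigid, then $\Fac M$ is a torsion class, and $M$ is a summand of
a $\tau$-tilting module $M^+$, its Bongartz completion, with
$\Fac M^+={}^\perp(\tau_AM)$ and $(M^+)^\perp=\Sub(\tau_AM)$.
\item Let $d$ be a projective presentation of $M$. If $\Hom_A(d,X)$ is surjective, then
$\Hom_A(X,\tau_AM)=0$. The converse holds if $d$ is minimal.
\end{enumerate}
\end{prop}

Let $L$ be a tilting $A$-module and $E=\End_AL$. Then $\Fac L=\Ker\Ext^1_A(L,-)$, and
$L$ defines the torsion pair $(\Ker(-\otimes_EL),\,\Ker\Tor_1^E(-,L))$ in $\md E$. The
\emph{tilting theorem} \cite[Chapter VI]{ASS} states that the canonical morphism
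$A\to\End_EL$ is an isomorphism and that there are pairs of quasi-inverse equivalences
\begin{align*}
\Hom_A(L,-)&:\ \Fac L\ \rightleftarrows\ \Ker\Tor_1^E(-,L)\ :-\otimes_EL,\\
\Ext^1_A(L,-)&:\ L^\perp\ \rightleftarrows\ \Ker(-\otimes_EL)\ :\Tor_1^E(-,L).
\end{align*}
Moreover $A$ and $E$ are derived equivalent \cite{H}.

Morphisms from a bounded complex of projectives are taken in the homotopy category. A
complex $\bP\in K^b(\proj A)$ is \emph{silting} if $\Hom(\bP,\bP[i])=0$ for $i>0$ and
$\bP$ generates $K^b(\proj A)$ as a thick subcategory. It is \emph{tilting} if the
vanishing holds for all $i\ne0$. The functor $H^0$ is a bijection from two-term silting
complexes, that is, those concentrated in degrees $-1$ and $0$, to support
$\tau$-tilting modules \cite[Theorem 3.2]{AIR}. For such a complex, $\Fac H^0(\bP)$
consists of the modules $X$ with $\Hom(\bP,X[1])=0$ \cite[Proposition 2.4]{BZ}.

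\section{An Unconditional $\tau$-Tilting Theorem}

The annihilator of a sincere module annihilates every simple module, so it is
nilpotent. The \emph{nilpotency index} of an ideal $I$ is the least $r\geq1$ with
$I^r=0$. This section is built around the following theorem.

\begin{theorem}\label{main}
Let $M$ be a $\tau$-tilting $A$-module, $B=\End_AM$, and let $r$ be the nilpotency
index of $\Ann M$. There exist a nilpotent cover $\hA\to A$, whose kernel $\fa$
satisfies $\fa^r=0$, and a tilting $\hA$-module $L$ with
\[
\ov L\cong M,\qquad\tau_{\hA}L\cong\tau_AM,\qquad L^\perp=\Sub(\tau_AM).
\]
Let $(\hX,\hY)$ be the torsion pair defined by $L$ over $\hB=\End_{\hA}L$. Then:
\begin{enumerate}
\item Reduction induces a nilpotent cover $\hB\to B$. The algebras $\hA$ and $\hB$ are
derived equivalent, and $\hA\cong\End_{\hB}L$.
\item $\Ext^1_{\hA}(L,-):\Sub(\tau_AM)\to\hX$ is an equivalence with quasi-inverse
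$\Tor_1^{\hB}(-,L)$.
\item $\Hom_{\hA}(L,-)$ restricts to an equivalence
$\Hom_A(M,-):\Fac M\to\hY\cap\md B$ with quasi-inverse $-\otimes_BM$.
\end{enumerate}
Conversely, let $L$ be a tilting module over any nilpotent cover of $A$, such that
$\ov L\cong M$ and $\End L\to\End_AM$ is surjective. Then the kernel of the cover has
nilpotency index at least $r$.
\end{theorem}

The cover comes from the next lemma. Suppose that the factors of a filtration of a
module $V$ have been embedded in larger modules. These larger modules need not fit
together to an $A$-module containing $V$. They do fit together as vector spaces, and we
let $\hA$ consist of all compatible actions on the result.

\begin{lem}\label{construction}
Let $0=V_0\subseteq V_1\subseteq\dots\subseteq V_r=V$ be a filtration of an $A$-module,
and let
\[
0\longrightarrow V_i/V_{i-1}\longrightarrow T_i\longrightarrow U_i\longrightarrow0
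\qquad(1\leq i\leq r)
\]
be exact sequences in $\md A$. There exist a nilpotent cover $\hA\to A$, with kernel
$\fa$, and an $\hA$-module $Z$ with the following properties.
\begin{enumerate}
\item $Z$ contains $V$ as a submodule and has a filtration with factors
$T_1,\dots,T_r$. If $V$ is faithful over $A$, then $Z$ is faithful over $\hA$.
\item There are ideals $\fa=\fa_1\supseteq\fa_2\supseteq\dots\supseteq\fa_r=0$ with
$\fa_s\fa_t\subseteq\fa_{s+t}$, where $\fa_s=0$ for $s>r$, and there are isomorphisms
of $A$-$A$-bimodules
\[
\fa_s/\fa_{s+1}\cong\bigoplus_{i=s+1}^{r}\Hom_k(U_i,T_{i-s}).
\]
\end{enumerate}
In particular $\fa^r=0$. As right modules, $\fa_s/\fa_{s+1}$ is a direct sum of copies
of the $T_j$, and $D(\fa_s/\fa_{s+1})$ is a direct sum of copies of the $U_i$ with
$i\geq2$.
\end{lem}

\begin{proof}
Choose a vector space complement $W_i$ of $V_i/V_{i-1}$ in $T_i$. Define vector spaces
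\[
Z_i=V_i\oplus W_1\oplus\dots\oplus W_i,\qquad Z=Z_r,
\]
and put $Z_i=0$ for $i\leq0$. Then $Z_i/Z_{i-1}=V_i/V_{i-1}\oplus W_i=T_i$ and
$Z_i/(Z_{i-1}+V_i)=U_i$. Let $\End_k(Z)$ act on $Z$ from the right, and let $\hA$ be
the set of pairs $(a,\varphi)\in A\times\End_k(Z)$ such that
\begin{itemize}
\item $v\varphi=va$ for every $v\in V$;
\item for every $i$ we have $Z_i\varphi\subseteq Z_i$, and $\varphi$ induces
multiplication by $a$ on $Z_i/Z_{i-1}=T_i$.
\end{itemize}
This is a subalgebra of $A\times\End_k(Z)$, and $Z$ is an $\hA$-module through the
second projection.

The first projection $\hA\to A$ is surjective. Indeed, given $a\in A$, let $\varphi$ be
multiplication by $a$ on $V$. On $W_i$, let $\varphi$ be any linear map $W_i\to Z_i$
lifting the map $W_i\to T_i$, $w\mapsto wa$. Then $(a,\varphi)\in\hA$, because
$V_i/V_{i-1}\to T_i$ is $A$-linear.

By construction $V$ and the $Z_i$ are submodules of $Z$, and the factors $Z_i/Z_{i-1}$
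are the $A$-modules $T_i$. If $(a,\varphi)$ annihilates $Z$, then $\varphi=0$ and
$Va=0$. This gives (1).

For (2), put
\[
\fa_s=\{(0,\varphi):V\varphi=0\text{ and }Z_i\varphi\subseteq Z_{i-s}
\text{ for all }i\}.
\]
These are two-sided ideals, since every element of $\hA$ preserves $V$ and the $Z_i$.
Clearly $\fa_1=\fa$, $\fa_r=0$ and $\fa_s\fa_t\subseteq\fa_{s+t}$. An element of
$\fa_s$ induces linear maps
\[
U_i=Z_i/(Z_{i-1}+V_i)\longrightarrow Z_{i-s}/Z_{i-s-1}=T_{i-s}\qquad(i>s).
\]
This defines a morphism of $\hA$-bimodules from $\fa_s$ to
$\bigoplus_{i>s}\Hom_k(U_i,T_{i-s})$, whose kernel is $\fa_{s+1}$. It is surjective,
because an element of $\fa_s$ is the same thing as an arbitrary family of linear maps
$W_i\to Z_{i-s}$.
\end{proof}

The first assertion of the following lemma is known, see \cite[Section 5]{DIRRT} and
\cite[Section 3]{BHM}. We include the short argument.

\begin{lem}\label{reduction}
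Let $A'\to A$ be a surjection with kernel $\fa$ and let $L$ be a support $\tau$-tilting
$A'$-module. Then $\Fac L\cap\md A=\Fac\ov L$ is a functorially finite torsion class in
$\md A$, and its $\Ext$-projective objects form $\add\ov L$. If $\fa\in\Fac L$, then
$\End_{A'}L\to\End_A\ov L$ is surjective and $\ov L$ is basic.
\end{lem}

\begin{proof}
Every morphism from $L$ to an $A$-module factors through $\ov L$. Hence
$\cT=\Fac L\cap\md A$ equals $\Fac\ov L$, and it is clearly a torsion class. Let
$0\to X\to Y\to\ov L\to0$ be exact in $\md A$ with $X\in\cT$. As
$\Ext^1_{A'}(L,X)=0$, the projection $L\to\ov L$ lifts to $Y$. The lift factors through
$\ov L$ and splits the sequence. So $\ov L$ is $\Ext$-projective in $\cT$.

Conversely, let $X$ be $\Ext$-projective in $\cT$. Take an exact sequence
$0\to X'\to L_0\to X\to0$ with $L_0\in\add L$ and $X'\in\Fac L$. Then
$0\to X'/L_0\fa\to\ov{L_0}\to X\to0$ is exact with left term in $\cT$, so it splits.
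Thus $X\in\add\ov L$.

Suppose that $\fa\in\Fac L$. The module $L\fa$ is a quotient of a sum of copies of
$\fa$, so $\Ext^1_{A'}(L,L\fa)=0$. Therefore $\End_{A'}L$ maps onto
$\Hom_{A'}(L,\ov L)=\End_A\ov L$. A quotient of a basic algebra is basic, hence so is
$\ov L$.
\end{proof}

The key step does not need functorial finiteness.

\begin{prop}\label{torsion}
Let $(\cT,\cF)$ be a torsion pair in $\md A$ such that $\cT$ contains a sincere module,
and let $r$ be the nilpotency index of $\Ann\cT$. There exist a nilpotent cover
$\hA\to A$ with $\fa^r=0$ and a torsion pair $(\hT,\cF)$ in $\md\hA$, with the same
torsion-free class $\cF$, such that $\hT$ contains $\fa$ and $D\hA$, and
$\hT\cap\md A=\cT$.
\end{prop}

\begin{proof}
Put $I=\Ann\cT$ and $C=A/I$. Since $A$ is finite dimensional, some module in $\cT$ is
faithful over $C$. Hence $\cT$ contains all injective $C$-modules. Apply Lemma
\ref{construction} to $V=A$ and $V_i=I^{r-i}$, taking for $T_i$ the injective envelope
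of $V_i/V_{i-1}$ in $\md C$. Let
\[
\hT=\{X\in\md\hA:\Hom_{\hA}(X,F)=0\text{ for all }F\in\cF\}.
\]
This class is closed under quotients and extensions, and $\hT\cap\md A=\cT$. Both $\fa$
and $Z$ are filtered by modules $T_i\in\cT$, so they lie in $\hT$. As $Z$ is faithful,
$D\hA\in\Fac Z\subseteq\hT$.

Let $X\in\md\hA$ and let $X'$ be the preimage in $X$ of the torsion submodule of the
$A$-module $X/X\fa$. The module $X\fa$ is a quotient of a sum of copies of $\fa$, so
$X\fa\in\hT$. Therefore $X'\in\hT$, while $X/X'\in\cF$. Thus $(\hT,\cF)$ is a torsion
pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{torsion} to $(\cT,\cF)=(\Fac M,\Sub(\tau_AM))$. The class $\cF$
equals $\Sub(\tau_AM)$ in $\md\hA$ as well, so $\hT$ is functorially finite by
Proposition \ref{facts}(1). Write $\hT=\Fac L$ with $L$ support $\tau$-tilting. Since
$D\hA\in\Fac L$, the module $L$ is faithful, hence tilting, and $L^\perp=\cF$. By Lemma
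\ref{reduction}, $\ov L$ is basic and $\add\ov L=\add M$. So $\ov L\cong M$.

The class $\cF\subseteq\md A$ is closed under extensions in $\md\hA$. Hence the short
exact sequences with end terms in $\cF$ are the same over $\hA$ and over $A$, and so
are the $\Ext$-injective objects of $\cF$. Proposition \ref{facts}(3) gives
$\add\tau_{\hA}L=\add\tau_AM$. Both modules are basic, so they are isomorphic.

By Lemma \ref{reduction} the morphism $\hB\to B$ is surjective. Its kernel
$\fb=\Hom_{\hA}(L,L\fa)$ satisfies $\fb^rL\subseteq L\fa^r=0$, so $\fb^r=0$. The rest of
(1), as well as (2), is now the tilting theorem for $L$.

For (3), note that $\Hom_{\hA}(L,X)=\Hom_A(M,X)$ is a $B$-module whenever
$X\in\md A$. Since $L\fa\in\Fac L$, we have $\fb L=L\fa$. Hence
$Y\otimes_{\hB}L=Y\otimes_BM$ is an $A$-module whenever $Y\in\md B$. So the equivalence
$\Fac L\to\hY$ restricts to one from $\Fac L\cap\md A=\Fac M$ to $\hY\cap\md B$.

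Finally, let $\pi:A'\to A$ be any nilpotent cover, whose kernel $\fa$ satisfies
$\fa^m=0$, and let $L$ be as in the last assertion. The exact sequence
\[
\End_{A'}L\longrightarrow\Hom_{A'}(L,\ov L)\longrightarrow\Ext^1_{A'}(L,L\fa)
\longrightarrow0
\]
shows that $\Ext^1_{A'}(L,L\fa)=0$, that is, $L\fa\in\Fac L$. If $L\fa^j$ is a quotient
of $L^t$, then $L\fa^{j+1}$ is a quotient of $(L\fa)^t$. So $L\fa^j\in\Fac L$ for all
$j$. Each factor $L\fa^j/L\fa^{j+1}$ then lies in $\Fac L\cap\md A=\Fac M$, and is
annihilated by $J=\pi^{-1}(\Ann M)$. Hence $LJ^m=0$. As $L$ is faithful, $J^m=0$, and
$m\geq r$.
\end{proof}

\begin{rmk}
Since $L$ has projective dimension at most one, the Auslander--Reiten formula
identifies the functor in (2) with $D\Hom_A(-,\tau_AM)$. The equality
$Y\otimes_{\hB}L=Y\otimes_BM$ shows that $\hX\cap\md B=\cX$. Thus the class $\cX$ of
\cite{T} is the part of $\hX$ on which $\fb$ acts as zero.
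\end{rmk}

We now pass to modules that are not sincere, or have fewer summands.

\begin{cor}\label{rigid}
Let $M$ be a $\tau$-rigid $A$-module, for instance a support $\tau$-tilting one. There
exist a nilpotent cover $\hA\to A$ and a tilting $\hA$-module $L=L_1\oplus L_2$ with
$\ov{L_1}\cong M$ and $L^\perp=\Sub(\tau_AM)$. In particular, with $\hB$ and $\hX$ as
above, $\Ext^1_{\hA}(L,-):\Sub(\tau_AM)\to\hX$ is an equivalence with quasi-inverse
$\Tor_1^{\hB}(-,L)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to the Bongartz completion $M^+$, whose torsion-free class is
$\Sub(\tau_AM)$. The idempotent of $\End_AM^+$ defining $M$ lifts along the nilpotent
cover $\hB\to\End_AM^+$.
\end{proof}

\begin{theorem}\label{charact}
Let $M$ be a basic $A$-module.
\begin{enumerate}
\item $M$ is $\tau$-rigid if and only if $M\cong\ov L$ for a partial tilting module $L$
over a nilpotent cover of $A$.
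\item $M$ is $\tau$-tilting if and only if $M\cong\ov L$ for a tilting module $L$ over
a nilpotent cover of $A$.
\item $M$ is a nonzero support $\tau$-tilting module if and only if
$\add M=\add\ov L$ for a tilting module $L$ over a nilpotent cover of $A$. In this case
\[
(\Fac M,\,M^\perp)=(\Fac L\cap\md A,\ L^\perp\cap\md A).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency. Let $L$ be a tilting module over a nilpotent cover. Then $\ov L\ne0$, and
by Lemma \ref{reduction} it has the same additive closure as a support $\tau$-tilting
module. This settles (3), including the displayed equality. It also settles (1), since
a partial tilting module is a summand of a tilting module. Each of the $|A|$
indecomposable summands of $L$ has nonzero reduction. So, if $\ov L$ is basic, then
$|\ov L|\geq|A|$, and (2) follows.

Necessity. For (1) and (2) this is Corollary \ref{rigid} and Theorem \ref{main}. Let
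$M\neq0$ be support $\tau$-tilting. We first make it sincere by induction along a split
extension, a process studied in \cite{GH}. Consider the bimodule $U=DM\otimes_kM^+$,
the trivial extension $A'=A\ltimes U$, and the $A'$-module $M'=M\otimes_AA'$.
Restricted to the subalgebra $A$,
\[
M'\cong M\oplus\bigl((M\otimes_ADM)\otimes_kM^+\bigr),\qquad\text{where}\quad
M\otimes_ADM\cong D\End_AM\neq0 .
\]
So $M'$ is sincere, and its restriction lies in $\add M^+\subseteq{}^\perp(\tau_AM)$.
Let $d$ be the minimal projective presentation of $M$. Then $d\otimes_AA'$ is a
projective presentation of $M'$, and
$\Hom_{A'}(d\otimes_AA',M')=\Hom_A(d,M')$ is surjective by Proposition \ref{facts}(5).
By the same result, $M'$ is $\tau$-rigid up to multiplicities.

Hence $\Fac M'$ is the torsion class of a $\tau$-tilting $A'$-module. Theorem
\ref{main} yields a tilting module $L$ over a nilpotent cover of $A'$ with
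$\Fac L\cap\md A'=\Fac M'$. This cover is also a nilpotent cover of $A$. As
$M'/M'U=M$, we get $\Fac L\cap\md A=\Fac M$, and Lemma \ref{reduction} gives
$\add\ov L=\add M$.
\end{proof}

A single cover serves for all $\tau$-tilting modules above a given one, where modules
are ordered by inclusion of their torsion classes.

\begin{cor}
Let $M$, $\hA$ and $L$ be as constructed in Theorem \ref{main}. Reduction is an
isomorphism from the poset of tilting $\hA$-modules $L'\geq L$ to the poset of
$\tau$-tilting $A$-modules $M'\geq M$, and $\tau_{\hA}L'\cong\tau_A\ov{L'}$.
\end{cor}

\begin{proof}
The torsion-free classes contained in $\cF=\Sub(\tau_AM)$ are the same in $\md A$ and
in $\md\hA$. By Proposition \ref{facts}, both posets are anti-isomorphic to the poset
of those of the form $\Sub Y$. Since $\fa\in\Fac L\subseteq\Fac L'$, the first two
paragraphs of the proof of Theorem \ref{main} apply to $L'$.
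\end{proof}

We close the section with three examples. The first is the module used in \cite{T} to
show that $\tau_CM$ and $\tau_AM$ may differ. The other two show that one cannot always
keep the quiver, nor use one cover for all $\tau$-tilting modules. We write $S_i$ and
$P_i$ for the simple and projective $A$-modules at a vertex $i$.

\begin{ex}
Let $A$ be given by the quiver
\[
\xymatrix{1\ar@/^/[r]^{\alpha}&2\ar@/^/[l]^{\alpha'}\ar@/^/[r]^{\beta}&
3\ar@/^/[l]^{\beta'}}
\]
with relations $\alpha'\alpha=\beta\beta'$, $\beta'\beta=0$ and $\alpha\alpha'=0$. Let
$M=P_1\oplus P_1/\alpha\beta A\oplus S_1$, as in \cite[Example 2.4]{T}. The class
$\Sub(\tau_AM)$ consists of the modules vanishing at $1$. It has four indecomposable
objects, whereas $\cX$ has three. The ideal $\Ann M=\langle\alpha',\beta'\rangle$ has
nilpotency index $3$.

Omitting the last relation gives the Auslander algebra $\hA$ of $k[x]/(x^3)$, whose
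tilting modules are classified in \cite{IZ}. The module $\widehat P_1=e_1\hA$ is
faithful and injective, and
\[
L=\widehat P_1\oplus\widehat P_1/\alpha\beta\hA\oplus\widehat P_1/\alpha\hA
\]
is a tilting module with $\ov L\cong M$. The ideal $\fa=\langle\alpha\alpha'\rangle$
lies in $\Fac L=\Fac\widehat P_1$ and has nilpotency index $3$. So this cover has all
the properties in Theorem \ref{main}, and $\Ext^1_{\hA}(L,-)$ identifies the four
modules with the indecomposable objects of $\hX$.
\end{ex}

\begin{ex}
Let $Q$ be the quiver
$1\overset{\alpha}{\longrightarrow}2\overset{\beta}{\longrightarrow}3
\overset{\gamma}{\longleftarrow}4$ and $A=kQ/\langle\alpha\beta\rangle$. The module
$M=P_1\oplus S_1\oplus P_4\oplus S_4$ is $\tau$-tilting, and it is not tilting because
$\beta\in\Ann M$. The only other nilpotent cover of $A$ with quiver $Q$ is $kQ$. A
tilting $kQ$-module with reduction $M$ would have as summands $P_4$, $S_4$, and one of
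$P_1$ and $e_1kQ$. But $\Ext^1_{kQ}(P_1,P_4)\neq0$ and
$\Ext^1_{kQ}(S_4,e_1kQ)\neq0$. So the quiver has to grow. It is enough to add to $kQ$
an arrow $\delta:1\to4$ with the relation $\delta\gamma=\alpha\beta$, and to take
$\fa=\langle\delta\rangle$ and $\Fac L=\Fac(e_1\hA\oplus e_4\hA)$.
\end{ex}

\begin{ex}
Let $A$ be given by $1\rightleftarrows2$ with radical square zero. The $\tau$-tilting
modules $P_1\oplus S_1$ and $P_2\oplus S_2$ generate torsion classes with zero
intersection. Over a nilpotent cover $\hA$, the torsion classes of any two tilting
modules both contain the top of $D\hA$, which is a nonzero $A$-module. So the two
modules do not lift to tilting modules over a common cover.
\end{ex}

\section{Keeping Both Classes}

Over $C=A/\Ann M$ the torsion class of a $\tau$-tilting module $M$ is unchanged, and
over $\hA$ its torsion-free class is unchanged. Here we examine when both can be kept.

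\subsection{Tilting Modules}

\begin{lem}\label{intrinsic}
Let $\cF$ be a torsion-free class in $\md A$. The category $\cF$ determines the algebra
$A/\Ann\cF$ up to isomorphism.
\end{lem}

\begin{proof}
The module $A/\Ann\cF$ embeds in a finite sum of modules of $\cF$, so it lies in $\cF$.
As $\cF$ is closed under submodules, a morphism of $\cF$ is surjective if and only if
it is a cokernel in the category $\cF$. The objects having the lifting property with
respect to these morphisms form $\add(A/\Ann\cF)$. The algebra $A/\Ann\cF$ is basic, so
it is the endomorphism algebra of the basic additive generator of this subcategory.
\end{proof}

\begin{theorem}\label{rigidity}
Let $M$ be a support $\tau$-tilting $A$-module, $B=\End_AM$, $C=A/\Ann M$ and
$\cX=\{X\in\md B:X\otimes_BM=0\}$. The following are equivalent.
\begin{enumerate}
\item $\tau_CM\cong\tau_AM$.
\item The categories $\Sub(\tau_AM)$ and $\cX$ are equivalent.
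\item There exist an algebra $A'$ and a tilting $A'$-module $L$ such that $\Fac L$ is
equivalent to $\Fac M$ and $L^\perp$ is equivalent to $\Sub(\tau_AM)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\cF=\Sub(\tau_AM)$ and $\cF_C=\Sub(\tau_CM)$. These are torsion-free classes in
$\md A$ and $\md C$ respectively. The tilting theorem over $C$ gives $\cF_C\simeq\cX$.
Thus (1) implies (2), and it implies (3) with $A'=C$.

We check that $\tau_CM$ is the largest $C$-submodule of $\tau_AM$. Let $d$ be the
minimal projective presentation of $M$ over $A$, and let $\nu$ denote Nakayama
functors. Then
\[
\Hom_A(C,\tau_AM)=\Hom_A(C,\Ker\nu_Ad)\cong\Ker\nu_C(d\otimes_AC)\cong\tau_CM\oplus J
\]
with $J$ an injective $C$-module, because $d\otimes_AC$ is a projective presentation of
$M$ over $C$. Now $J\in\Fac M$ and $\Hom_A(M,\tau_AM)=0$, so $J=0$.

Assume (2). Then $\cF\simeq\cF_C$, and Lemma \ref{intrinsic} shows that $A/\Ann_A\cF$
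and $A/\Ann_A\cF_C$ have the same dimension. As $\cF_C\subseteq\cF$, the two
annihilators coincide. Hence $\Ann M$ annihilates $\tau_AM$, and (1) follows from the
previous paragraph.

Assume (3) and let $\Phi:\Fac L\to\Fac M$ be an equivalence. By the dual of the proof
of Lemma \ref{intrinsic}, $\Phi(DA')\cong DC$. So $\Phi$ induces an algebra isomorphism
$A'\cong C$, by which we identify the two algebras. For $X\in\Fac L$ we then have
isomorphisms of left $C$-modules
\[
DX\cong\Hom_{A'}(X,DA')\cong\Hom_C(\Phi X,DC)\cong D\Phi X .
\]
Therefore $\Fac L=\Fac M$ in $\md C$, and $L^\perp=\cF_C\simeq\cX$. This gives (2).
\end{proof}

\subsection{Tilting Complexes}

With complexes there is no obstruction. Recall that a tilting complex induces a derived
equivalence with its endomorphism algebra \cite{R1}. A general criterion for a torsion
pair to induce a derived equivalence is given in \cite{CHZ}; here a direct argument
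suffices.

\begin{theorem}\label{squarezero}
Let $\bP$ be a two-term silting complex and $M=H^0(\bP)$. Let $N$ be the largest
submodule of the right module $\Ann M$ that lies in $\Fac M$.
\begin{enumerate}
\item $N$ is a two-sided ideal with $N^2=0$, and it annihilates $\Fac M$ and $M^\perp$.
\item $\ov\bP=\bP/\bP N$ is a tilting complex over $A/N$ with torsion pair
$(\Fac M,M^\perp)$.
\item The morphism $\End\bP\to\End\ov\bP$ is surjective and its kernel has square zero.
\end{enumerate}
In particular, $A$ and $\End\bP$ become derived equivalent after factoring out ideals
of square zero.
\end{theorem}

\begin{proof}
Put $I=\Ann M$. The submodule $N$ is stable under the endomorphisms of $I_A$, so it is
a two-sided ideal. It annihilates $\Fac M$, and in particular $N^2=0$. If
$X\in M^\perp$, then $XN$ lies in $\Fac M\cap M^\perp=0$. This proves (1).

The complex $\bP N$ lies in degrees $-1$ and $0$ and has terms in
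$\add N\subseteq\Fac M$. Hence $\Hom(\bP,\bP N[i])=0$ for $i>0$. Apply $\Hom(\bP,-)$ to
$0\to\bP N\to\bP\to\ov\bP\to0$, and use that
$\Hom(\bP,\ov\bP[i])=\Hom(\ov\bP,\ov\bP[i])$. We obtain $\Hom(\ov\bP,\ov\bP[i])=0$ for
$i>0$, and the surjectivity in (3). The kernel in (3) is represented by chain maps with
image in $\bP N$, so it has square zero. Since $\bP$ generates $K^b(\proj A)$, the
complex $\ov\bP$ generates $K^b(\proj A/N)$. It is therefore silting, and
$H^0(\ov\bP)=M$. By (1), its torsion pair is $(\Fac M,M^\perp)$.

It remains to show that $\Hom(\ov\bP,\ov\bP[-1])=\Hom_A(M,H^{-1}(\ov\bP))$ vanishes.
Let $d:P^{-1}\to P^0$ be the differential of $\bP$, and let $x\in P^{-1}$ satisfy
$d(x)\in P^0N$. As $\Hom(\bP,M[1])=0$, every morphism $u:P^{-1}\to M$ factors through
$d$. Hence $u(x)\in MN=0$. The projective $A/I$-module $P^{-1}/P^{-1}I$ embeds in a sum
of copies of $M$, so $x\in P^{-1}I$. Thus
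\[
H^{-1}(\ov\bP)\subseteq P^{-1}I/P^{-1}N\in\add(I/N).
\]
By the definition of $N$ we have $I/N\in M^\perp$, which finishes the proof.
\end{proof}

\section{Silting Complexes of Arbitrary Length}

Fix $n\geq1$. A module $L$ over an algebra $\Lambda$ is \emph{$n$-tilting} if it has
projective dimension at most $n$, if $\Ext^i_\Lambda(L,L)=0$ for $i>0$, and if there is
an exact sequence $0\to\Lambda\to L^0\to\dots\to L^n\to0$ with $L^j\in\add L$.
Equivalently, $L$ has a projective resolution of length at most $n$ which is a silting
complex. Miyashita's theorem \cite[Theorem 1.16]{Mi} states that, for each $i$, the
functors $\Ext^i_\Lambda(L,-)$ and $\Tor_i^{\End L}(-,L)$ are quasi-inverse
equivalences between
\begin{align*}
KE_i(L)&=\{X:\Ext^j_\Lambda(L,X)=0\text{ for }j\neq i\}\quad\text{and}\\
KT_i(L)&=\{Y:\Tor_j^{\End L}(Y,L)=0\text{ for }j\neq i\}.
\end{align*}

In this section $\bP$ is a silting complex over $A$ whose terms lie in degrees
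$-n,\dots,0$. For $X\in\md A$ put $h^i(X)=\Hom(\bP,X[i])$, which is zero unless
$0\leq i\leq n$, and let
\[
\cK_i(\bP)=\{X\in\md A:h^j(X)=0\text{ for }j\neq i\}.
\]
These classes are closed under extensions. We shall use that there are triangles
\begin{equation}\label{tower}
Y_j\longrightarrow\bQ_j\longrightarrow Y_{j+1}\longrightarrow Y_j[1]
\qquad(0\leq j\leq n)
\end{equation}
with $Y_0=A$, $Y_{n+1}=0$ and $\bQ_j\in\add\bP$; see \cite[Lemma 3.7]{AMY}. In
particular, each $Y_j$ is an iterated extension of objects of $\add\bP[-t]$ with
$0\leq t\leq n$.

\begin{theorem}\label{higher}
Suppose that every simple $A$-module embeds in a module of $\cK_0(\bP)$. Then there
exist a nilpotent cover $\hA\to A$ and an $n$-tilting $\hA$-module $L$, with projective
resolution $\widehat\bP$, such that:
\begin{enumerate}
\item $\widehat\bP\otimes_{\hA}A\cong\bP$, and $\hB=\End_{\hA}L\to\End\bP$ is a
nilpotent cover.
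\item For $1\leq i\leq n$ we have $KE_i(L)=\cK_i(\bP)$. Consequently
$\Ext^i_{\hA}(L,-):\cK_i(\bP)\to KT_i(L)$ is an equivalence with quasi-inverse
$\Tor_i^{\hB}(-,L)$.
\end{enumerate}
\end{theorem}

For $n=1$ the hypothesis says that $H^0(\bP)$ is $\tau$-tilting. In general it holds,
for example, if $\bP\otimes_AA/I$ has cohomology only in degree zero for some nilpotent
ideal $I$, because then $D(A/I)\in\cK_0(\bP)$. We need two lemmas. The first adapts the
obstruction argument of Rickard \cite{R2}.

\begin{lem}\label{elementary}
Let $A'\to A$ be a surjection whose kernel $U$ satisfies $U^2=0$ and
$U_A\in\cK_0(\bP)$. There is a silting complex $\bP'$ over $A'$, with terms in degrees
$-n,\dots,0$, such that $\bP'\otimes_{A'}A\cong\bP$. The morphism
$\End\bP'\to\End\bP$ is surjective and its kernel has square zero.
\end{lem}

\begin{proof}
The complex $\bP\otimes_AU$ lies in nonpositive degrees and has terms in $\cK_0(\bP)$.
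Therefore
\begin{equation}\label{vanish}
\Hom(\bP,(\bP\otimes_AU)[i])=0\qquad\text{for }i>0 .
\end{equation}
Lift the terms of $\bP$ to a graded projective $A'$-module $\bP'$, and the differential
to a map $d'$ of degree one. Then $\bP'U=\bP\otimes_AU$. The map $d'^2$ takes values in
$\bP'U$ and vanishes on it, so it induces a chain map $\bP\to(\bP\otimes_AU)[2]$. By
\eqref{vanish}, $d'^2=d's+sd'$ for some map $s:\bP'\to\bP'U$ of degree one. As $s^2=0$,
the map $d'-s$ is a differential on $\bP'$ lifting that of $\bP$. We get an exact
sequence of complexes
\[
0\longrightarrow\bP\otimes_AU\longrightarrow\bP'\longrightarrow\bP\longrightarrow0 .
\]
For a complex $Y$ of $A$-modules we have $\Hom(\bP',Y)=\Hom(\bP,Y)$. Hence
\eqref{vanish} gives $\Hom(\bP',\bP'[i])=0$ for $i>0$, and the surjectivity of
$\End\bP'\to\End\bP$. The kernel is represented by chain maps into $\bP'U$, so it has
square zero. In particular idempotents lift, and each $\bQ_j$ in \eqref{tower} is the
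reduction of some $\bQ'_j\in\add\bP'$.

To see that $\bP'$ generates, we lift the triangles \eqref{tower}, starting from
$Y_0'=A'$. Suppose that $Y'_j\in K^b(\proj A')$ reduces to $Y_j$. By \eqref{vanish} and
the description of $Y_j$ we have $\Hom(Y_j,(\bQ_j\otimes_AU)[1])=0$. So $Y_j\to\bQ_j$
lifts to a morphism $Y'_j\to\bQ'_j$, whose cone $Y'_{j+1}$ reduces to $Y_{j+1}$. The
complex $Y'_{n+1}$ reduces to zero. It is therefore zero, since otherwise its highest
nonzero cohomology would have nonzero reduction. Thus $A'$ lies in the thick
subcategory generated by $\bP'$.
\end{proof}

Let us call $(A',\bP')$ a \emph{lift} of $(A,\bP)$ if it is obtained by finitely many
successive applications of Lemma \ref{elementary}. Then $A'\to A$ and
$\End\bP'\to\End\bP$ are nilpotent covers, and the kernel of the former lies in
$\cK_0(\bP')$. The functors $h^i$ attached to $\bP'$ restrict on $\md A$ to those
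attached to $\bP$, so we denote them by the same symbols. Note that $DA$ is a submodule
of $DA'$.

\begin{lem}\label{embed}
In the setting of Lemma \ref{construction}, suppose that all $T_i$ lie in
$\cK_0(\bP)$. There is a lift $(A',\bP')$ such that $V$ embeds in a module of
$\cK_0(\bP')$, and $DA'/DA$ has a filtration with factors among $U_2,\dots,U_r$.
\end{lem}

\begin{proof}
Let $A'$ be the cover given by Lemma \ref{construction}. The kernel of
$A'/\fa_{s+1}\to A'/\fa_s$ has square zero and is a direct sum of copies of the $T_j$.
So Lemma \ref{elementary} applies successively for $s=1,\dots,r-1$ and produces $\bP'$.
The module $Z\supseteq V$ is filtered by the $T_j$, hence lies in $\cK_0(\bP')$.
Finally $DA'/DA\cong D\fa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
The composition factors of a module over any lift are simple $A$-modules. By the
hypothesis and Lemma \ref{embed}, such a module embeds in a module of $\cK_0$ after
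passing to a further lift. Doing this finitely many times, we find a lift
$(A_0,\bP_0)$ and, for each simple module $S=S^0$, exact sequences of $A_0$-modules
\[
0\longrightarrow S^j\longrightarrow X^j\longrightarrow S^{j+1}\longrightarrow0
\qquad(0\leq j<n)
\]
with $X^j\in\cK_0(\bP_0)$. For $i>0$ we have $h^i(S^n)\cong h^{i+n}(S)=0$. So
$S^n\in\cK_0(\bP_0)$.

Put $J_{-1}=0$. We construct successive lifts $(A_j,\bP_j)$, for $0\leq j\leq n$, such
that the modules $J_j=DA_j$ satisfy:
\begin{itemize}
\item[(a)] $J_{j-1}$ embeds in a module $Z_j\in\cK_0(\bP_j)$;
\item[(b)] $J_j/J_{j-1}$ has a filtration with factors of the form $S^j$, $S$ simple.
\end{itemize}
For $j=0$ there is nothing to do. Given $(A_j,\bP_j)$ with $j<n$, filter $V=J_j$ by
taking $V_1=J_{j-1}$ and continuing with the filtration in (b). Embed $V_1$ in $Z_j$
and each further factor $S^j$ in $X^j$. Then $U_2,U_3,\dots$ are of the form $S^{j+1}$,
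and Lemma \ref{embed} provides $(A_{j+1},\bP_{j+1})$.

Put $(\hA,\widehat\bP)=(A_n,\bP_n)$ and let $i>0$. Since $J_n$ is an injective
$\hA$-module, the inclusion $J_{n-1}\to J_n$ factors through $Z_n$. So the first map in
the exact sequence
\[
h^i(J_{n-1})\longrightarrow h^i(J_n)\longrightarrow h^i(J_n/J_{n-1})
\]
is zero. The last term vanishes by (b). Hence
$DH^{-i}(\widehat\bP)\cong h^i(D\hA)=0$. Thus the silting complex $\widehat\bP$ is a
projective resolution of $L=H^0(\widehat\bP)$, which is therefore $n$-tilting. This
proves (1).

Now $h^j=\Ext^j_{\hA}(L,-)$, so $\cK_i(\bP)=KE_i(L)\cap\md A$. The kernel $\fa$ of the
cover lies in $KE_0(L)$. This class is contained in $\Fac L$: by dimension shifting in
$0\to\hA\to L^0\to\dots\to L^n\to0$, every morphism from $\hA$ to a module of $KE_0(L)$
extends to $L^0$. If $X\in KE_i(L)$ with $i\geq1$, then $X\fa\in\Fac L$ and
$\Hom_{\hA}(L,X)=0$, so $X\fa=0$. Hence $KE_i(L)=\cK_i(\bP)$, and Miyashita's theorem
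completes the proof of (2).
\end{proof}

Silting complexes that are truncated projective resolutions are the higher analogues of
support $\tau$-tilting modules studied in \cite{MM,CW}. For them the answer is the same
as in Theorem \ref{charact}(2).

\begin{cor}\label{truncated}
Suppose that $H^{-i}(\bP)=0$ for $0<i<n$. Then $\bP$ is the reduction of a projective
resolution of an $n$-tilting module over a nilpotent cover of $A$ if and only if
$H^0(\bP)$ is sincere. In this case the conclusions of Theorem \ref{higher} hold.
\end{cor}

\begin{proof}
Sufficiency. The silting complex $\bP$ defines a $t$-structure on $D^b(\md A)$, see
\cite{KY}. So there is a triangle $Y\to DA\to W\to Y[1]$ with $\Hom(\bP,Y[i])=0$ for
$i>0$ and $\Hom(\bP,W[i])=0$ for $i\leq0$. For $0<i<n$ we have
\[
\Hom(\bP,W[i])\cong h^i(DA)\cong DH^{-i}(\bP)=0 .
\]
Recall that $A$ is an iterated extension of objects of $\add\bP[-t]$ with
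$0\leq t\leq n$. It follows that $H^j(W)=0$ for $j<0$ and $H^j(Y)=0$ for $j>0$. By the
cohomology sequence, $Y$ is a submodule of $DA$, and it lies in $\cK_0(\bP)$. As
$\Hom(\bP,W)=0$, this submodule contains the image of every morphism $H^0(\bP)\to DA$.
Since $H^0(\bP)$ is sincere, it has a nonzero morphism to each indecomposable injective
module. So $Y$ contains the socle of $DA$, and Theorem \ref{higher} applies.

Necessity. Let $\bP$ be the reduction of a projective resolution of an $n$-tilting
module $L$. Both $\bP$ and $L$ have $|A|$ indecomposable summands
\cite[Corollary 2.28]{AI}, and each summand of $L$ has nonzero reduction. Hence every
indecomposable summand of $\bP$ has nonzero $H^0$. Suppose that $H^0(\bP)e=0$ for a
primitive idempotent $e$. For $i>0$ we then have
\[
\Hom(eA[n],\bP[i])=H^{i-n}(\bP)e=0\qquad\text{and}\qquad\Hom(\bP,eA[n+i])=0 .
\]
So $\bP\oplus eA[n]$ is silting up to multiplicities, and $eA[n]\in\add\bP$ by
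\cite[Theorem 2.18]{AI}. This is a contradiction, as $H^0(eA[n])=0$.
\end{proof}

\end{document}
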